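# A short proof of almost-linear Zarankiewicz bounds in 1-semi-equational theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gou, Mirabi, Mittal, Tran and Yang proved that a $K_{t,\dots,t}$-free $r$-partite hypergraph on $n$ vertices, defined by a fixed formula in a 1-semi-equational theory, has $n^{r-1}(\log n)^{O(1)}$ edges at most. Tong independently proved the case of graphs. We give a short, self-contained proof for all $r$. Its main step is a cover by rectangles that is read off from one random permutation. For Boolean combinations of $m$ $(k,1)$-semi-equations, the proof also lowers the exponent of the logarithm from $2(m-1)$ to $m-1$ when $k\ge3$. A separate refinement shows that the extremal number for such graphs is $\Theta(n(\log n/\log\log n)^{m-1})$.

## 1. Introduction

A formula $\psi(x;y)$ is a *$(k,1)$-semi-equation* for a theory $T$ if, in every model $M$, among any $k$ sets $\psi(M;b_1),\dots,\psi(M;b_k)$ with a common point, one is contained in another. The theory is *1-semi-equational* if every partitioned formula is equivalent to a Boolean combination of $(k,1)$-semi-equations, where $k$ may depend on the formula. These notions are due to Chernikov and Mennen [5].

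A set $E\subseteq V_1\times\dots\times V_r$ is *$K_{t,\dots,t}$-free* if it contains no product of $r$ sets of size $t$. We write $\ell(n)=1+\log(1+n)$, with the natural logarithm.

Our aim is a simple proof of the main theorem of [8].

**Theorem 1** (Gou, Mirabi, Mittal, Tran, Yang). *Let $T$ be 1-semi-equational, let $t,r\ge2$, and let $\varphi(x_1,\dots,x_r;v)$ be a formula. There are $C,c\ge0$, depending only on $T,\varphi,t,r$, with the following property. Let $M\models T$ and $d\in M^{|v|}$, let $V_j\subseteq M^{|x_j|}$ be finite, and put $n=\sum_j|V_j|$. If*
$$E=\{(a_1,\dots,a_r)\in V_1\times\dots\times V_r: M\models\varphi(a_1,\dots,a_r;d)\}$$
*is $K_{t,\dots,t}$-free, then $|E|\le Cn^{r-1}\ell(n)^c$.*

### Previous proofs and bounds

Chernikov and Mennen [5] handled Boolean combinations of $(2,1)$-semi-equations by reducing to a theorem of Basit, Chernikov, Starchenko, Tao and Tran [1]. Chernikov and Starchenko [6] proved linear bounds in the stable case. Both [5] and [6] asked about general $k$.

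The paper [8] gives two proofs of Theorem 1. The first is a recursion on $k$ that compresses heavy branches of a recursion tree, and it treats semi-equations and their negations separately. The second combines the Knill–Tomon bound on the size of $k$-wise laminar families (see [10]), Welzl's method of paths with low crossing number, and a dyadic decomposition. For a $K_{t,t}$-free Boolean combination of $m$ $(k,1)$-semi-equations, the best bound in [8] is
$$O\big(n\,\ell(n)^{(m-1)\min\{k-1,2\}}\big).$$

Tong [11] gave an independent, direct proof for graphs. He treats conjunctions of negated semi-equations using Dilworth's theorem and a recursive decomposition of chains into boxes. A further argument adds the positive conjuncts, at a cost of two logarithms each. With $p$ positive and $p'$ negated conjuncts, his exponent is $2p-2$ if $p'=0<p$, and $2p+p'-1$ if $p'>0$.

### What is new

Let $X,Y$ be finite sets, regarded as disjoint. The *fibres* of a relation $R\subseteq X\times Y$ are the sets $R_y=\{x:(x,y)\in R\}$. We use three definitions.

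- $R$ is **$w$-narrow** if no point of $X$ lies in $w+1$ fibres that are pairwise incomparable under inclusion.
- $R$ is a **$w$-literal** if $R$ or its complement is $w$-narrow.
- $R$ is **$(t,s)$-sparse** if any $t$ distinct elements of $Y$ have at most $s$ common neighbours in $X$.

All three properties pass to the restriction of $R$ to a rectangle $A\times B\subseteq X\times Y$. For the first two, this is because sets with incomparable traces on $A$ are themselves incomparable. For the same reason, a $(k,1)$-semi-equation defines a $(k-1)$-narrow relation on any two finite sets.

**Theorem 2.** *Let $m,w\ge1$ and $t\ge2$ be integers, and let $s\ge0$. If $E\subseteq X\times Y$ is a $(t,s)$-sparse Boolean combination of $m$ $w$-narrow relations, then*
$$|E|=O_{m,w,t}\big((|X|+s|Y|)\,\ell(|Y|)^{m-1}\big).$$

Taking $s=t-1$ gives $O(n\,\ell(n)^{m-1})$ for $K_{t,t}$-free graphs, for every $k$. This implies the graph bounds quoted above. The linear dependence on $s$ is what gives Theorem 1 in every arity.

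**Sections 2–4 contain the complete proof of Theorems 1 and 2, and they use no outside result.** One covering lemma serves for both positive and negated conjuncts. The proof needs no recursion on $k$, no chain or dyadic decomposition, and no VC theory.

The covering lemma adapts an idea from shortest-path data structures. It is a 2-hop cover in the sense of Cohen, Halperin, Kaplan and Zwick [7], with hubs chosen by random priority as in Kosowski and Viennot [9]. Deducing Zarankiewicz bounds from covers by rectangles is standard; see, for example, [2].

Section 5 is not needed for Theorem 1. It refines the method to find the exact order of magnitude for graphs.

**Theorem 3.** *Fix $m,w\ge1$ and $t\ge2$. The maximum size of a $K_{t,t}$-free Boolean combination of $m$ $w$-narrow relations with $|X|+|Y|\le n$ is*
$$\Theta\big(n(\log n/\log\log n)^{m-1}\big)\qquad(n\to\infty).$$

## 2. The covering lemma

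Let $R\subseteq X\times Y$ be $w$-narrow, and discard every $y$ whose fibre is empty. Partially order $Y$ by inclusion of fibres, using a fixed linear order among elements with equal fibres. Extend this to a partial order $\preceq$ on $X\cup Y$ by putting $x\prec y$ when $x\in R_y$. For $u\in X\cup Y$ and $y\in Y$, let
$$U(u)=\{z\in Y:u\preceq z\},\qquad [u,y]=\{z\in Y:u\preceq z\preceq y\}.$$

The fibres of the members of $U(u)$ have a common point: $u$ itself if $u\in X$, and any point of $R_u$ if $u\in Y$. Hence
$$\text{every antichain in }U(u)\text{ has at most }w\text{ elements.}\tag{1}$$
The function $y\mapsto|[u,y]|$ is positive and strictly increasing on $U(u)$. By (1), it takes each value at most $w$ times. Therefore
$$\sum_{y\in U(u)}\frac1{|[u,y]|}\le w\sum_{i=1}^{|Y|}\frac1i\le w\,\ell(|Y|).\tag{2}$$

**Lemma 4.** *For every $s\ge0$, a $w$-narrow relation $R\subseteq X\times Y$ is a union of rectangles $A_z\times B_z$ with*
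$$\sum_z\big(|A_z|+s|B_z|\big)\le w\,\ell(|Y|)\,\big(|X|+s|Y|\big).$$

*Proof.* List $Y$ in a uniformly random order. For $z\in Y$, put
$$A_z=\{x\in R_z: z\text{ is listed first in }[x,z]\},$$
$$B_z=\{y\in U(z): z\text{ is listed first in }[z,y]\}.$$
By transitivity, $A_z\times B_z\subseteq R$. Conversely, let $(x,y)\in R$, and let $z$ be the element listed first in $[x,y]$. It is also first in the subsets $[x,z]$ and $[z,y]$, so $(x,y)\in A_z\times B_z$.

A given element of a set $S$ is listed first in $S$ with probability $1/|S|$. Thus
$$\mathbb E\sum_z\big(|A_z|+s|B_z|\big)=\sum_{x\in X}\sum_{z\in U(x)}\frac1{|[x,z]|}+s\sum_{z\in Y}\sum_{y\in U(z)}\frac1{|[z,y]|}.$$
Each inner sum is at most $w\,\ell(|Y|)$ by (2). So some listing satisfies the bound. ∎

## 3. Proof of Theorem 2

By disjunctive normal form, $E$ is a union of at most $2^m$ intersections of $m$ $w$-literals, and each of these is $(t,s)$-sparse. So we may assume that
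$$E=L^1\cap\dots\cap L^m$$
with each $L^j$ a $w$-literal, and that $X\ne\varnothing$. We induct on $m$, for all $w$ simultaneously. Write $\ell=\ell(|Y|)$.

**Case 1: some literal, say $L^1$, is $w$-narrow.**

Suppose that $m=1$, and use the order of Section 2 for $E=L^1$. Fibres of size at most $s$ contribute at most $s|Y|$ edges. If $|E_y|>s$, then $1\le|U(y)|\le t-1$, since every member of $U(y)$ is adjacent to all of $E_y$. The function $y\mapsto|U(y)|$ is strictly decreasing, so by (1) each $x$ has at most $w(t-1)$ such neighbours $y$. Hence
$$|E|\le w(t-1)|X|+s|Y|.$$

Suppose that $m\ge2$, and cover $L^1$ by the rectangles of Lemma 4. On each rectangle, $E$ is the intersection of the other $m-1$ literals. If $C$ is the constant given by the induction hypothesis, then
$$|E|\le\sum_z C\ell^{m-2}\big(|A_z|+s|B_z|\big)\le Cw\,\ell^{m-1}\big(|X|+s|Y|\big).$$

**Case 2: every $L^j$ is the complement of a $w$-narrow relation $N^j$.**

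We reduce to Case 1. Put
$$Y_j=\Big\{y\in Y:|N^j_y|\ge\frac{|X|}{2mt}\Big\}\quad(1\le j\le m),\qquad Y_0=Y\setminus(Y_1\cup\dots\cup Y_m).$$

Fix $j\ge1$. A family of pairwise incomparable fibres of $N^j$ covers each point at most $w$ times. If these fibres are indexed by elements of $Y_j$, there are therefore at most $2mtw$ of them. Complementation preserves incomparability, so $L^j$ itself is $2mtw$-narrow on $X\times Y_j$. Case 1, with $2mtw$ in place of $w$, gives the required bound for $E\cap(X\times Y_j)$.

Each $y\in Y_0$ has fewer than $|X|/(2t)$ non-neighbours. So any $t$ elements of $Y_0$ have more than $|X|/2$ common neighbours, and sparsity forces $|Y_0|<t$ or $|X|<2s$. In either case, $Y_0$ contributes at most $|X||Y_0|\le t|X|+2s|Y|$ edges. ∎

*Credit.* The count for $m=1$ in Case 1 is essentially the one in [8] and [11]. Tong [11] also reduces negated conjuncts to families of bounded width, using the fibres through $t$ fixed points. We use large fibres instead, which keeps the width independent of $s$.

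## 4. Proof of Theorem 1

As in [8], we induct on $r$, for all formulas simultaneously. We start at $r=1$, where the hypothesis says that $|E|<t$ and the conclusion is immediate.

Let $r\ge2$, and assume that all $V_j$ are nonempty. View $E$ as a relation between $X=V_1\times\dots\times V_{r-1}$ and $Y=V_r$. Apply 1-semi-equationality to $\varphi$ with the partition $(x_1,\dots,x_{r-1});(x_r,v)$, and then set $v=d$. This expresses $E$ as a Boolean combination of $m$ $w$-narrow relations, where $m,w\ge1$ depend only on $T$ and $\varphi$.

The common neighbourhood of distinct $b_1,\dots,b_t\in Y$ is a $K_{t,\dots,t}$-free subset of $V_1\times\dots\times V_{r-1}$. It is defined, with parameters $(b_1,\dots,b_t,d)$, by the fixed formula
$$\bigwedge_{i=1}^t\varphi(x_1,\dots,x_{r-1},y_i;v).$$
By induction, $E$ is $(t,s)$-sparse with $s=C'n^{r-2}\ell(n)^{c'}$, where $C',c'$ depend only on $T,\varphi,t,r$. Since $|X|\le n^{r-1}$ and $|Y|\le n$, Theorem 2 gives
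$$|E|=O_{T,\varphi,t,r}\big(n^{r-1}\ell(n)^{c'+m-1}\big).$$
This completes the proof of Theorem 1. ∎

## 5. Supplement: the exact order for graphs

We now prove Theorem 3. For $m=1$, Theorem 2 gives the upper bound and a matching gives the lower bound. So let $m\ge2$. Implied constants depend only on $m,w,t$.

The same order of magnitude is known for points and axis-parallel boxes in $\mathbb R^m$. There the upper bound is due to Chan and Har-Peled [3], and the lower bound comes from a construction of Chazelle [4]. We follow the strategy of [3]: make the cover cheaper on one side, and end the recursion at a case with a linear bound.

In this section only, we use Dilworth's theorem: a finite poset whose antichains have at most $w$ elements can be partitioned into at most $w$ chains.

### The upper bound

**Lemma 5.** *Suppose that the fibres of $Q\subseteq X\times Y$ form a chain under inclusion, and that $L$ is a $w$-literal. If $E=Q\cap L$ is $K_{t,t}$-free, then $|E|=O(|X|+|Y|)$.*

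*Proof.* Order $X$ linearly so that every $Q_y$ is an initial segment.

Suppose first that $L$ is $w$-narrow. At each $y$, delete the edges to its first $t-1$ neighbours, or all its edges if it has fewer. If some $x$ keeps more than $w(t-1)$ neighbours, then by (1) and Dilworth's theorem, $t$ of them satisfy $L_{y_1}\subseteq\dots\subseteq L_{y_t}$. The first $t-1$ points of $E_{y_1}$ precede $x$. Together with $x$, they lie in every $L_{y_i}$ and every $Q_{y_i}$, which gives a $K_{t,t}$. Hence $|E|\le(t-1)(w|X|+|Y|)$.

Now suppose that $L$ is the complement of a $w$-narrow relation $N$. For each $i\ge0$ with $2^i\le|X|$, group together the $y$ with $2^i\le|Q_y|<2^{i+1}$. Restrict this group to the first $\min\{2^{i+1},|X|\}$ points of $X$. These ground sets have total size at most $4|X|$, so it suffices to treat the case where $|Q_y|\ge|X|/2>0$ for all $y$.

As in Case 2 of Section 3, $L$ is $4tw$-narrow on the set of $y$ with $|N_y|\ge|X|/(4t)$, and the first part applies there. Any $t$ of the remaining $y$ have at least $|X|/4$ common neighbours. So either fewer than $t$ of them remain or $|X|<4t$, and they contribute $O(|X|+|Y|)$ edges. ∎

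Fix $n\ge2$ and a real number $b\ge2$. Put $h=\lceil\log_b n\rceil$ and $\ell=\ell(n)$.

**Lemma 6.** *Let $R\subseteq X\times Y$ be $w$-narrow, with $|Y|\le n$.*

*(a) $R$ is a union of rectangles $A_i\times B_i$ with $\sum|A_i|=O(h|X|)$ and $\sum|B_i|=O(b\ell|Y|)$.*

*(b) $R$ is contained in a union of rectangles $A_i\times B_i$ with $\sum|A_i|=O(h|X|)$ and $\sum|B_i|=O(b|Y|)$, such that for each $i$ the fibres $R_y$, $y\in B_i$, form a chain.*

*Proof.* Use the order of Section 2. As in a skip list, give each $z\in Y$ an independent random *level* in $\{0,\dots,h\}$, which is at least $j$ with probability $b^{-j}$ for $0\le j\le h$. A *leader* of a set $S\subseteq Y$ is an element of maximum level in $S$. We claim that for $z\in S$,
$$\Pr[z\text{ is a leader of }S]\le\frac{b+1}{|S|}.\tag{3}$$
This is clear if $|S|=1$. Otherwise, condition on the maximum level $j$ in $S\setminus\{z\}$. Then $z$ is a leader with probability $b^{-j}$. If $j=h$, this is at most $1/n\le1/|S|$. If $j<h$, it is $b$ times the conditional probability that $z$ is the only leader. By symmetry, the unconditional probability that $z$ is the only leader is at most $1/|S|$. This proves (3).

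(a) Put
$$A_z=\{x\in R_z:z\text{ is the only leader of }[x,z]\},$$
$$B_z=\{y\in U(z):z\text{ is a leader of }[z,y]\}.$$
These rectangles lie in $R$. A pair $(x,y)\in R$ lies in $A_z\times B_z$ whenever $z$ is $\preceq$-minimal among the leaders of $[x,y]$.

For fixed $x$, the elements $z$ of a given level with $x\in A_z$ form an antichain. So (1) gives $\sum|A_z|\le w(h+1)|X|$ for every outcome. By (2) and (3), some outcome has $\sum|B_z|\le(b+1)w\ell|Y|$.

(b) Let $D(y)=\{z\in Y:z\preceq y\}$, and let $\mu(y)$ be the maximum level in $D(y)$. Put
$$B_z=\{y\in U(z):z\text{ is a leader of }D(y)\}.$$
By (3), each $D(y)$ has at most $b+1$ leaders in expectation. Fix an outcome with $\sum|B_z|\le(b+1)|Y|$.

Define the sets $A_z$ as follows. For each $x$, each level $j$, and each minimal element $y_0$ of $\{y\in U(x):\mu(y)=j\}$, choose one leader $z$ of $D(y_0)$ and put $x$ in $A_z$. By (1), $\sum|A_z|\le w(h+1)|X|$.

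If $(x,y)\in R$, then one of these minimal elements satisfies $y_0\preceq y$ and $\mu(y_0)=\mu(y)$. Its chosen leader $z$ is also a leader of $D(y)$, so $(x,y)\in A_z\times B_z$. Finally, use (1) and Dilworth's theorem to partition each $B_z\subseteq U(z)$ into at most $w$ chains. This multiplies the total size of the first sides by at most $w$. ∎

We claim that a $K_{t,t}$-free intersection $E$ of $m\ge2$ $w$-literals, with $|Y|\le n$, satisfies
$$|E|=O\big(h^{m-1}|X|+b^{m-1}\ell^{m-2}|Y|\big).\tag{4}$$
Induct on $m$, for all $w$ simultaneously. The reduction in Case 2 of Section 3, with $s=t-1$, lets us assume that $L^1$ is narrow.

For $m=2$, apply Lemma 6(b) to $L^1$, and apply Lemma 5 on each rectangle. This gives $O(h|X|+b|Y|)$. For $m\ge3$, apply Lemma 6(a) to $L^1$, and apply the induction hypothesis on each rectangle. This multiplies the coefficient of $|X|$ by $O(h)$ and that of $|Y|$ by $O(b\ell)$, which proves (4).

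For large $n$, take $b=(\log n)^{1/m}$. Then
$$h=O(\log n/\log\log n),\qquad b^{m-1}\ell^{m-2}=O\big((\log n)^{m-1-1/m}\big).$$
With disjunctive normal form, (4) gives the upper bound in Theorem 3.

### The lower bound

We use a polynomial analogue of Chazelle's construction, in the style of Faure's low-discrepancy point sets.

Let $\nu\ge1$ be an integer and put $\Delta=\binom{\nu+m-1}{m-1}\ge m$. Choose a power of two $q$ with $\Delta\le q<2\Delta$, and distinct $a_1,\dots,a_m\in\mathbb F_q$. Let $X$ be the set of polynomials $f\in\mathbb F_q[\xi]$ of degree at most $\nu$. Let $Y$ be the set of pairs $(e,g)$, where $e\in\mathbb Z_{\ge0}^m$ has sum $\nu$ and $g\in\mathbb F_q[\xi]$ has degree less than $\nu$. Then
$$|Y|=\Delta q^\nu\le q^{\nu+1}=|X|.$$

Let $R^j$ relate $f$ to $(e,g)$ when $(\xi-a_j)^{e_j}$ divides $f-g$. The fibres of $R^j$ are cosets of subspaces belonging to a single chain, so any two fibres are nested or disjoint. Thus $R^j$ is 1-narrow, and hence $w$-narrow.

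Put $E=R^1\cap\dots\cap R^m$ and $P_e=\prod_j(\xi-a_j)^{e_j}$. Then $f$ is adjacent to $(e,g)$ exactly when $g$ is the remainder of $f$ modulo $P_e$. So $|E|=\Delta|X|$.

Suppose that distinct $f,f'$ have a common neighbour $(e,g)$. Since $P_e$ has degree $\nu$, the difference $f-f'$ is a nonzero scalar multiple of $P_e$. This determines $e$, and then $g$. Hence $E$ is $K_{2,2}$-free.

Given large $n$, take $\nu=\lfloor\delta\log n/\log\log n\rfloor$. Since $\log q=O_m(\log\nu)$, a sufficiently small $\delta=\delta(m)>0$ ensures that $2|X|\le n$. Take $\lfloor n/(2|X|)\rfloor$ disjoint copies of the construction. The relations remain 1-narrow, and their intersection remains $K_{2,2}$-free. There are at most $n$ vertices, and the number of edges is at least
$$\Delta n/4=\Omega\big(n(\log n/\log\log n)^{m-1}\big).$$
This completes the proof of Theorem 3. ∎
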